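# Generating a uniformly random satisfiable $k$-CNF formula above the satisfiability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random generation of satisfiable formulas asks for a $k$-CNF formula, with $n$ variables and $m$ clauses, that is almost uniform among the satisfiable ones. Above the satisfiability threshold, filtering random formulas is hopeless, while planting a solution weights each formula by its number of solutions. The problem had been solved there only for $m=\Omega(n\log n)$, where the solution is typically unique.

We give a fully polynomial almost uniform generator for every fixed $k\ge3$ and all
$$m/n\ \ge\ 2^k\ln2-\tfrac{1+\ln 2}{2}+O(k^42^{-k}).$$
For large $k$, the problem is thereby solved at every density outside an exponentially narrow window around the threshold. In the same range we obtain an FPRAS for the number of satisfiable formulas. For large $k$ we also show that the solutions of a typical satisfiable formula have diameter $O(2^{-k}n)$, which answers a question of Feige, Flaxman and Vilenchik up to the same window.

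The algorithm is combinatorial. It assembles a formula, together with its lexicographically first solution, from a rigid core and small blocks.

## 1 Introduction

A $k$-CNF formula is a sequence of $m$ clauses, each a disjunction of $k$ literals on distinct variables from a set of size $n$. Let $\mu$ be the uniform distribution over the *satisfiable* formulas, i.e. random $k$-SAT conditioned on satisfiability. We consider the problem of sampling from $\mu$ in polynomial time.

The problem arises in the evaluation of incomplete solvers, which needs instances that are guaranteed to be satisfiable. The standard practice is to draw random formulas and discard the unsatisfiable ones with a complete solver. The difficulty of replacing this by a direct generator was stressed by Achlioptas, Gomes, Kautz and Selman [1]; see also [2]. Above the threshold, filtering fails even with a free solver, since satisfiable formulas become exponentially rare.

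The usual substitute is the *planted model*, which picks an assignment and then $m$ clauses that it satisfies. This weights every formula by its number of solutions. For $m\ge C(k)n\log n$ the solution is typically unique and the planted model essentially coincides with $\mu$ (see [5]). At constant density, however, a linear number of variables occur in no clause, and the number of solutions is exponential. Non-rigorous calculations in [4] give a relative entropy of order $n$ between the two models. Other proposals, such as hiding two assignments [2], quiet planting [17] and the random satisfiable process [16], define further distributions and are not known to yield $\mu$ above the threshold.

The structure of $\mu$ is understood away from the threshold. Coja-Oghlan, Krivelevich and Vilenchik [6] showed that at large constant density the solutions form a single cluster, and that one of them can be found efficiently. Feige, Flaxman and Vilenchik [11] showed that the solutions have diameter at most $50k2^{-k}n$ when $k\ge20$ and $m/n\ge(1+0.99^k)2^k\ln2$. They asked whether the diameter stays small all the way down to the threshold. They also noted that no expression is known for the probability that a given assignment satisfies a formula from $\mu$. Satisfiable formulas have been enumerated exactly for $k=2$ [9]. For $k\ge3$, we know of no earlier efficient generator for $\mu$ at any constant density above the threshold. (Sampling the *solutions* of a given random formula, as in [13], is a different task.)

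In this work we give such a generator. The starting point is that satisfiable formulas correspond bijectively to pairs $(\Phi,\sigma)$ in which $\sigma$ is the lexicographically first solution of $\Phi$. Being first is a global condition. We relax it, and ask only that $\sigma$ be first among the solutions that agree with it on a certain core. The relaxed pairs have a product structure, so they can be generated directly. Most of the work is in showing that almost nothing is lost by the relaxation.

**Definition 1.** The *total variation distance* of two distributions $\nu,\nu'$ on a finite set is $\|\nu-\nu'\|=\max_A|\nu(A)-\nu'(A)|$.

For a sufficiently large absolute constant $C_0$, let
$$\alpha_*=2^k\ln2-\frac{1+\ln2}{2},\qquad r_k=\alpha_*+C_0k^42^{-k}.$$

**Theorem 1.** *Fix $k\ge3$. There is a randomised algorithm which, given $n\ge k$, $m\ge r_kn$ and $\epsilon\in(0,1/2]$, runs in time polynomial in $n,m,1/\epsilon$ and returns a formula together with a satisfying assignment. The distribution $\mu'$ of the formula satisfies $\|\mu-\mu'\|\le\epsilon$.*

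Coja-Oghlan and Panagiotou [7] proved that random $k$-SAT is satisfiable with probability $1-o(1)$ at densities below $\alpha_*-2^{-k/2+o(k)}$. At those densities an unconditioned random formula is already within $o(1)$ of $\mu$. Hence $\mu$ can now be sampled with error $o(1)$ at all densities outside an interval of length $2^{-k/2+o(k)}$. That interval remains open. For small $k$, such as $k=3$, our $r_k$ is a large constant and is not close to the threshold. The degree of the polynomial depends on $k$.

**Theorem 2.** *Under the conditions of Theorem 1, the number of satisfiable formulas can be approximated within a factor $1\pm\epsilon$, with probability at least $3/4$, in time polynomial in $n,m,1/\epsilon$.*

Equivalently, we can approximate the probability that a random formula is satisfiable, as well as the probability considered in [11].

**Theorem 3.** *Let $k$ be sufficiently large, fix $\alpha\ge r_k$ and let $m=\lceil\alpha n\rceil$. With probability $1-e^{-\Omega(n)}$ under $\mu$, any two solutions differ in at most $40\cdot2^{-k}n$ variables.*

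Compared with [11], the additive distance from the threshold drops from about $1.98^k$ to $2^{-k/2+o(k)}$, and the diameter bound drops by a factor of order $k$.

Several of our tools are classical. Representing an object by its first witness is the device of Karp, Luby and Madras [14]. Cores of planted instances go back to [3, 12], and their rigidity is used in [6, 16]. Locally minimal solutions were introduced in [10, 15], and [11] suggests using them near the threshold. We also use switchings (e.g. [18]), the recursive method of random generation [19], and search in a Hamming ball [8].

**Notation.** The variables form the set $V=\{1,\dots,n\}$. Assignments are denoted by $\sigma,\tau\in\{0,1\}^V$, and $|\sigma|$ is the number of ones of $\sigma$. We write $\tau\prec\sigma$ if $\tau_v<\sigma_v$ at the first variable $v$ where they differ. Clauses are counted with multiplicity. The constants in $O(\cdot)$ are absolute and do not depend on $C_0$.

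## 2 Basic Description

**Set up.** Each assignment satisfies $N=(2^k-1)\binom nk$ clauses. A *pair* $(\Phi,\sigma)$ is a formula together with one of its solutions. The set $\Omega$ of pairs has size $2^nN^m$. We write $\Pr$ for the uniform distribution on $\Omega$, which is the planted model. Let
$$\alpha=\frac mn,\quad \rho=\frac{\alpha}{2^k-1},\quad \lambda=k\rho,\quad \delta=\lambda^{-5},\quad \gamma=\frac1{10k^2},\quad L=\ln\frac n\epsilon .$$
Fix a large absolute constant $\lambda_0$. We have
$$\rho\ge\max\{2/3,\ \ln2-2^{-k}\},\qquad k\le 3\lambda/2,\qquad \lambda\ge\lambda_0. \tag{1}$$
The first two bounds follow from $\alpha\ge\alpha_*$. The third then holds for $k\ge3\lambda_0/2$, and a large $C_0$ ensures it for the remaining $k$.

Flip a fixed set of $xn$ variables of $\sigma$. A planted clause that meets this set becomes false with probability $1/(2^k-1)$. So the resulting assignment $\tau$ satisfies
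$$\Pr[\tau\text{ is a solution}]\le\Big(1-\frac{1-(1-x)^k}{2^k-1}\Big)^m\le e^{-\rho n(1-(1-x)^k)}. \tag{2}$$

**Leaders.** A variable *supports* a clause if its literal is the only one in the clause that is true under $\sigma$. In the planted model a variable supports $\lambda$ clauses on average.

**Definition 2 (Core).** A set of variables is *self-supporting* if each of its members supports at least two clauses all of whose variables lie in the set. The *core* $F$ of a pair is the union of all such sets, and is itself self-supporting. We write $W=V\setminus F$, $f=|F|$ and $w=|W|$.

**Definition 3 (Canonical pairs and leaders).** A pair $(\Phi,\sigma)$ is *canonical* if $\Phi$ has no solution $\tau\prec\sigma$. It is a *leader* if $\Phi$ has no such solution that agrees with $\sigma$ on the core.

Let $\mathcal C\subseteq\mathcal L$ be the sets of canonical pairs and of leaders, and let $\Pr_{\mathcal L}$ be the uniform distribution on $\mathcal L$. The formula of a uniform member of $\mathcal C$ has distribution exactly $\mu$. Our main algorithmic task is the following.

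**Problem 1.** Generate an almost uniform leader in polynomial time.

**Testing.** A leader can fail to be canonical because of a small defect in its core. We detect this by local search. Let $s=\lceil C_2L\rceil$ for a large $C_2=C_2(k)$. Let $\mathcal T\supseteq\mathcal C$ be the set of pairs that have no solution $\tau\prec\sigma$ within Hamming distance $s$ of $\sigma$.

**Lemma 1.** *Membership in $\mathcal T$ can be decided in time $k^s\,\mathrm{poly}(n,m)$.*

### 2.1 Some further remarks

Let $c=c(k)>0$ be small. We say that we are in the *main case* if
$$L\le c\,\delta n, \tag{3}$$
and in the *direct case* otherwise. Since $L\ge\ln n$, condition (3) makes both $n$ and $\delta n/\ln n$ as large as we wish in terms of $k$. Constant density with inverse polynomial error falls in the main case.

In the direct case the density is very high or $\epsilon$ is very small. Plain rejection from the planted model is then fast enough.

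**Lemma 2.** *Let $C_1=60k^5/c$ and $C_2\ge2C_1+1$. In the direct case, $\Pr[\mathcal C]\ge e^{-C_1L}$ and $|\mathcal T\setminus\mathcal C|\le e^{-L}|\mathcal C|$.*

Lemmas 1 and 2 are proved in Appendix C.

## 3 Problem 1 and blocks

Throughout this section we are in the main case. Fix a set $F$ and the values $\sigma_F$ on it. A clause satisfied by $\sigma$ is of one of three kinds.

- A *core clause* has all its variables in $F$ and exactly one true literal.
- A *residual clause* has no true literal on $F$.
- A *slack clause* has a true literal on $F$ and is not a core clause.

The possible core and slack clauses depend only on $(F,\sigma_F)$. The number of possible slack clauses is
$$S_f=2^k\binom nk-f\binom{f-1}{k-1}-\sum_{i=0}^k2^i\binom{n-f}i\binom f{k-i}.$$
If $w\le\delta n$, then
$$S_f\ge(2^k-1-k)\binom fk\ge\tfrac47(1-k\delta)N\ge N/2. \tag{4}$$

Join two variables of $W$ when they occur in a common residual clause. The *components* of the pair are the connected components of this graph.

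**Definition 4 (Block).** A *block* on $K\subseteq W$ consists of an assignment of $K$ and a sequence of clauses. Each clause has at least one literal on $K$, and its other literals are false literals on $F$. A clause with $i$ literals on $K$ has *excess* $i-1$. The *type* of the block is $\theta=(t,j,\ell)$, where $t=|K|$, $j$ is the number of clauses and $\ell$ is their total excess. The block is *valid* if

1. its clauses connect $K$;
2. its assignment is the first assignment of $K$ that satisfies them;
3. there is no non-empty $U\subseteq K$ each of whose variables supports two of these clauses inside $F\cup U$.

**Lemma 3.** *A pair is a leader with core $F$ if and only if every $v\in F$ supports at least two core clauses, and every component, with its values and its residual clauses, forms a valid block.*

A valid block has
$$t\le\ell+1,\qquad j\le t+\ell. \tag{5}$$
The first bound follows from connectivity. For the second, condition 3 allows at most one clause of excess zero per variable. We consider only types that satisfy (5).

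The number of blocks of type $\theta$ on a given set is
$$b_f(\theta)=2^t\,[z^\ell]\,g(z)^j,\qquad g(z)=\sum_{i=1}^k2^i\binom ti\binom f{k-i}z^{i-1}.$$
Let $a_f(\theta)$ be the number of valid ones. It too depends only on $f$ and $\theta$. We ignore types with $b_f(\theta)=0$, and set
$$p_f(\theta)=\frac{a_f(\theta)}{b_f(\theta)},\qquad \omega(\theta)=\frac{b_f(\theta)}{j!}\Big(\frac m{S_f}\Big)^j .$$

The next two lemmas show that a random leader has a large core and small components.

**Lemma 4.** *$\Pr[\mathcal L]\ge e^{-\delta n}$ and $\Pr_{\mathcal L}[w>\delta n]\le e^{-\delta n}$.*

**Lemma 5.** *Condition $\Pr_{\mathcal L}$ on any $(F,\sigma_F)$ with $w\le\delta n$.*

(a) *For disjoint $K_1,\dots,K_r\subseteq W$, the probability that each $K_i$ is a component of a prescribed type $\theta_i$ is at most $\prod_ip_f(\theta_i)\omega(\theta_i)$.*

(b) *For $v\in W$ and $\ell\ge1$, the sum of $\omega(|K|,j,\ell)$ over all $j$ and all $K\subseteq W$ containing $v$ is at most $e^{-3\ell}$.*

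For $R\subseteq W$, let $U(R)$ be the union of the components that meet $R$.

**Corollary 1.** *Under the same conditioning:*

(a) *Some component has excess above $L$ with probability at most $e^{-L}$.*

(b) *For $\beta<1/2$, some component has a type with $p_f(\theta)\le\beta$ with probability at most $\beta n$.*

(c) *For fixed $R\subseteq W$, we have $|U(R)|>2|R|+L$ with probability at most $e^{-L}$.*

These statements are proved in Appendix C.

### 3.1 Dealing with Problem 1

By Lemma 3, the numbers $a_f(\theta)$ determine $|\mathcal L|$ through simple recurrences. By Corollary 1, we need them only for small types with non-negligible $p_f(\theta)$, and these can be estimated by sampling.

Given estimates $\hat a_f(\theta)$, define
$$A_f(u,J)=\sum_{\theta=(t,j,\ell)}\binom{u-1}{t-1}\binom Jj\,\hat a_f(\theta)\,A_f(u-t,J-j),\qquad B(f,h)=\sum_{i\ge2}\binom hiB(f-1,h-i). \tag{6}$$
Both equal $1$ at $(0,0)$. Both equal $0$ when the first argument is $0$ and the second is not, or when an argument is negative.

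With exact values in place of the estimates, $A_f(u,J)$ counts the valid choices of values for $u$ variables outside the core and of a sequence of $J$ residual clauses on them. The recurrence splits off the component of the first variable. The number $B(f,h)$ counts the ways to assign supporters to $h$ core clauses so that each of $f$ variables is used at least twice. The corresponding estimate of $|\mathcal L|$ is
$$\hat Z=\sum_{f\ge(1-\delta)n}\ \sum_{h+J\le m}\binom nf2^f\,\frac{m!}{h!\,J!\,(m-h-J)!}\,B(f,h)\binom{f-1}{k-1}^{h}A_f(n-f,J)\,S_f^{\,m-h-J}. \tag{7}$$

---
**LEADER**

*Preparation.* Set $\beta=\epsilon/n^2$.

1. For each $f\ge(1-\delta)n$ and each type with $\ell\le L$, sample blocks to get an estimate $\hat p$ of $p_f(\theta)$ with additive error at most $\beta^2$.
2. Set $\hat a_f(\theta)=\hat p\,b_f(\theta)$ if $\ell\le L$ and $\hat p\ge2\beta$. Otherwise set $\hat a_f(\theta)=0$. Tabulate (6) and (7).

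*Draw.*

1. Choose $(f,h,J)$ in proportion to its term in (7). Choose $F$, $\sigma_F$ and the positions of the three kinds of clauses uniformly.
2. Choose the supporters of the core clauses by unwinding the recurrence for $B$. Complete the core clauses, and choose the slack clauses, uniformly and independently.
3. Choose the components, their types and the positions of their clauses by unwinding the recurrence for $A_f$.
4. On each component, sample uniform blocks of its type until one is valid.

**Output:** the pair $(\Phi,\sigma)$.

---

Unwinding a recurrence means choosing a term in proportion to its value, choosing uniformly the subsets that its binomial coefficients count, and recursing.

**Theorem 4.** *In the main case, LEADER can be implemented in time polynomial in $n,m,1/\epsilon$. With probability at least $1-\epsilon/n$ over the preparation, $\hat Z=(1+O(\epsilon/n))|\mathcal L|$ and each draw is within distance $O(\epsilon/n)$ of $\Pr_{\mathcal L}$.*

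The proof is in Appendix C.

## 4 From the algorithm LEADER to random satisfiable formulas

---
**Random Formula Algorithm**

**Input:** $n,m,\epsilon$.

In the main case, run the preparation of LEADER. Then repeat the following at most $\lceil Le^{C_1L}\rceil$ times.

1. Draw a pair, from LEADER in the main case and from the planted model in the direct case.
2. If the pair belongs to $\mathcal T$, return it.

If no round succeeds, return any fixed pair.

---

The accuracy of the algorithm in the main case rests on the following theorem.

**Theorem 5.** *In the main case, $\Pr_{\mathcal L}[\mathcal C]\ge1/2$ and $\Pr_{\mathcal L}[\mathcal T\setminus\mathcal C]=O(\epsilon/n)$.*

Theorems 1–3 are derived in Appendix A.

## 5 Proof sketch for Theorem 5

A leader that is not canonical has a solution $\tau\prec\sigma$ which disagrees with $\sigma$ somewhere in the core. Suppose first that $\tau$ is close to $\sigma$. Every disagreeing core variable supports two core clauses, and each of them must contain another disagreeing variable. Such dense sets are rare. When they occur they are small, and so are the components attached to them, so the test finds an earlier solution.

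Distant solutions are excluded by the next proposition.

**Proposition 1.** *In the main case, the $\Pr_{\mathcal L}$-probability that some solution is at distance more than $\gamma n$ from $\sigma$ is at most $e^{-L}$.*

Near the threshold a plain first moment does not prove this, since the expected number of solutions at distance about $n/2$ is exponentially large. We count only those that are locally minimal. This gains a factor of about $\exp(-e^{-\lambda}n/2)$, which is what is needed to reach $\alpha_*$. To keep the gain, we must know the cost of conditioning on $\mathcal L$ to the same precision.

**Lemma 6.** *$\Pr[\mathcal L]$ is non-decreasing in $m$. If $k\ge\lambda_0$, $\alpha_*\le\alpha<2^k-1$ and $n$ is large in terms of $k$, then*
$$\Pr[\mathcal L]\ge\exp\big(-(e^{-\lambda}/2+O(k^44^{-k}))\,n\big).$$

The complete proofs are in Appendix B.

# Appendix

## A Proof of Theorem 1, Theorem 2 and Theorem 3

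**Proof of Theorem 1.** Let $\Lambda=\mathcal L$ in the main case and $\Lambda=\Omega$ in the direct case. Theorem 5 and Lemma 2 give
$$\mathcal C\subseteq\Lambda\cap\mathcal T,\qquad|\Lambda\cap\mathcal T|=(1+O(\epsilon/n))|\mathcal C|. \tag{8}$$
So the formula of a uniform member of $\Lambda\cap\mathcal T$ is within $O(\epsilon/n)$ of $\mu$.

In the direct case an accepted draw is exactly uniform on $\Lambda\cap\mathcal T$. In the main case, after a successful preparation, a draw is within $O(\epsilon/n)$ of $\Pr_{\mathcal L}$. Since $\Pr_{\mathcal L}[\mathcal T]\ge1/2$, conditioning on acceptance multiplies this distance by at most $4$.

In both cases a round succeeds with probability at least $e^{-C_1L}$, so all rounds fail with probability at most $e^{-L}=\epsilon/n$. The total error is $O(\epsilon/n)$, and dividing $\epsilon$ by a constant makes it at most $\epsilon$. The running time follows from Theorem 4 and Lemma 1, because $k^s$ and $e^{C_1L}$ are polynomial in $n/\epsilon$. $\Diamond$

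**Proof of Theorem 2.** The number of satisfiable formulas is $|\mathcal C|$. We know $|\Omega|$ exactly, and $\hat Z$ approximates $|\mathcal L|$. Polynomially many rounds estimate the acceptance probability within a factor $1\pm\epsilon$, with probability at least $0.99$. That probability is $|\Lambda\cap\mathcal T|/|\Lambda|$, up to a factor $1+O(\epsilon/n)$. Multiply the two estimates, apply (8) and rescale $\epsilon$. $\Diamond$

**Proof of Theorem 3.** For large $n$, choose $\epsilon$ so that (3) is an equality. Since $\Pr_{\mathcal L}[\mathcal C]\ge1/2$, it suffices to show that under $\Pr_{\mathcal L}$ all solutions lie within $20\cdot2^{-k}n$ of $\sigma$, with probability $1-e^{-\Omega(n)}$. Proposition 1 handles distances above $\gamma n$.

Let $20\cdot2^{-k}\le x\le\gamma$. We use (1), (2) and $1-(1-x)^k\ge kx-k^2x^2/2$. In the planted model, the expected number of solutions at distance $xn$ is at most
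$$\exp\Big(xn\big(\ln(e/x)-k\ln2+k2^{-k}+k^2\gamma/2\big)\Big)\le e^{-xn}\le e^{-20\cdot2^{-k}n}.$$
Lemma 6 at $m=\lceil\alpha_*n\rceil$, together with monotonicity, gives $\Pr[\mathcal L]\ge e^{-2^{-k}n}$. Divide by this bound and sum over the distances. $\Diamond$

## B Proof of Theorem 5

By Lemma 4 and Proposition 1, outside an event of probability $2e^{-L}$ we have $w\le\delta n$ and all solutions lie within $\gamma n$ of $\sigma$. We now condition only on $(F,\sigma_F)$, with $w\le\delta n$, and deal with solutions within that distance.

**Closed sets.** Call $D\subseteq F$ *closed* if every core clause supported by a variable of $D$ contains a second variable of $D$. For any solution $\tau$, the set $\{v\in F:\tau_v\ne\sigma_v\}$ is closed.

Let $\mathcal G$ record everything about the pair except the false literals of the core clauses. By Lemma 3, given $\mathcal G$, the core clauses are completed independently. A clause supported by $v$ receives a uniform $(k-1)$-subset of $F\setminus\{v\}$. Each variable of $F$ supports at least two core clauses, so for $|D|=d$,
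$$\Pr\nolimits_{\mathcal L}[D\text{ is closed}\mid\mathcal G]\le(kd/f)^{2d}. \tag{9}$$
For $d\le\gamma n$ we have
$$\binom fd(kd/f)^{2d}\le(3k^2d/n)^d\le0.3^d,\qquad\sum_{1\le d\le\gamma n}(3k^2d/n)^d\le\frac{7k^2}n\le1. \tag{10}$$

If a leader has a solution $\tau\prec\sigma$, then the closed set of $\tau$ is non-empty. Hence $\Pr_{\mathcal L}[\mathcal C]\ge1-2e^{-L}-7k^2/n\ge1/2$. Also, by (10), a closed set with $L<|D|\le\gamma n$ exists with probability at most $2e^{-L}$.

**The components attached to a closed set.** Fix $D\subseteq F$ with $|D|\le L$. Let $R_D$ be the set of variables of $W$ that share a slack clause with a variable of $D$. We claim that
$$\Pr\nolimits_{\mathcal L}\big[|U(R_D)|>(k2^{k+2}+1)L\big]\le2e^{-L}. \tag{11}$$
By Lemma 3, the slack clauses can be realised as an initial segment of a list of $m$ independent uniform slack clauses, where the list is independent of the components. Let $X$ count the clauses of the whole list that meet both $D$ and $W$. It is binomial, and by (4) and (1),
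$$\mathbb E X\le\frac{m\,2^k|D|\,w\binom{n-2}{k-2}}{S_f}\le3k^2\alpha\delta L\le2^kL .$$
Since $\mathbb Ee^X\le e^{(e-1)\mathbb EX}$, we have $X>2^{k+1}L$ with probability at most $e^{-L}$. Otherwise $R_D$ lies in a set of size at most $k2^{k+1}L$ that is determined by the list. Corollary 1(c) now gives (11).

The event in (11) is determined by $\mathcal G$. By (9) and (10), it occurs for some non-empty *closed* $D$ with $|D|\le L$ with probability at most $2e^{-L}$. By Corollary 1(a), all components have size at most $L+1$, except with probability $e^{-L}$.

**Finding a nearby earlier solution.** Suppose that none of the exceptional events above occurs and that $\tau\prec\sigma$ is a solution. Its closed set $D$ satisfies $1\le|D|\le L$. Let $v^*$ be the first variable where $\tau$ and $\sigma$ differ. Let $Q$ be the union of $D$, of $U(R_D)$ and, if $v^*\in W$, of the component of $v^*$. Then $|Q|\le(k2^{k+2}+4)L\le s$ for $C_2$ large.

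Let $\tau'$ equal $\tau$ on $Q$ and $\sigma$ elsewhere. Then $\tau'\prec\sigma$, and $\tau'=\tau$ on all of $F$. We check that $\tau'$ is a solution.

- On a core clause, $\tau'$ agrees with $\tau$.
- A slack clause that avoids $D$ keeps its true literal on $F$. One that meets $D$ has all its $W$-variables in $R_D$, so $\tau'$ agrees with $\tau$ on it.
- The component of a residual clause is either contained in $Q$ or disjoint from it. In the first case $\tau'$ agrees with $\tau$ on the clause. In the second, the clause keeps its true literal on $W$.

So the pair is not in $\mathcal T$. Therefore $\Pr_{\mathcal L}[\mathcal T\setminus\mathcal C]=O(e^{-L})$. $\Diamond$

### B.1 Proof of Proposition 1

Let $H$ be the entropy function in natural units. By (2), the expected number of solutions at distance $xn$ in the planted model is at most $e^{n\psi(x)}$, where
$$\psi(x)=H(x)-\rho\big(1-(1-x)^k\big).$$
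Using (1), we have $\psi(x)\le-3\delta$ in each of the following ranges.

- For $\gamma\le x\le2/k$, we have $1-(1-x)^k\ge0.4kx$ and $H(x)\le x\ln(e/\gamma)\le0.1\lambda x$. So $\psi(x)\le-0.3\lambda\gamma\le-1/(75\lambda)$.
- For $x\ge2/k$ and $\rho\ge1$, we have $\psi(x)\le\ln2-1+e^{-2}<-0.1$.
- For $x\ge2/k$, $\rho<1$ and $|x-1/2|>1/k$, we have $k>\lambda\ge\lambda_0$ and
$$\psi(x)\le-2(x-1/2)^2+2^{-k}+(1-x)^k\le-k^{-2}.$$
Here we bound $(1-x)^k$ by $e^{-2}$ for $x\le0.1$, and by $0.9^k$ otherwise.

By Lemma 4, a solution in one of these ranges exists with $\Pr_{\mathcal L}$-probability at most $ne^{-2\delta n}$. This completes the proof for $\rho\ge1$.

Assume now that $\rho<1$, and put $q=e^{-\lambda}=O(2^{-k})$. Only the band $|x-1/2|\le1/k$ remains. Call a solution *minimal* if each of its variables with value $1$ supports a clause under that solution. In a leader, $\sigma$ is minimal: a variable that supports no clause lies outside the core and can be flipped.

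Starting from any solution in the band, flip ones to zeros, one at a time, as long as the result is a solution. The walk cannot leave the band without entering an excluded range. So it suffices to exclude minimal solutions in the band.

**Claim 1.** *Fix a set of $xn$ variables with $|x-1/2|\le1/k$, and let $\tau$ be $\sigma$ flipped on this set. In the planted model, given that $\tau$ is a solution, both $\sigma$ and $\tau$ are minimal with probability at most $e\sqrt m\,\exp\big((-q+O(k^34^{-k}))n\big)$.*

**Proof.** The conditioning leaves $\sigma$ uniform. Given $\sigma$, the clauses are independent and uniform among the $N'\ge(2^k-2)\binom nk$ clauses that both assignments satisfy. Make the number of clauses Poisson with mean $m$. This costs a factor at most $e\sqrt m$, and the multiplicities of distinct clauses become independent.

Call a clause *double* if it has exactly one true literal under each of $\sigma$ and $\tau$. Such a clause contains at most two flipped variables, and an $O(k^22^{-k})$ fraction of the $k$-sets have this property. Each $k$-set carries at most $k$ double clauses. So the number $Y$ of double clauses is Poisson with mean $O(k^32^{-k}n)$.

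Minimality consists of $|\sigma|+|\tau|$ requirements, each asking that one variable support a clause under one assignment. The double clauses meet at most $2Y$ of them. Any other clause can meet at most one. The mean number of clauses that meet a given requirement is at most
$$m\binom{n-1}{k-1}\Big/N'\le\lambda',\qquad\text{where }\lambda'=\lambda\frac{2^k-1}{2^k-2}.$$
Let $q'=e^{-\lambda'}=q-O(k4^{-k})$. Given the double clauses, the remaining requirements are met independently, each with probability at most $1-q'$. So all are met with probability at most
$$(1-q')^{|\sigma|+|\tau|}\,\mathbb E(1-q')^{-2Y}=(1-q')^{|\sigma|+|\tau|}\,e^{O(k^34^{-k})n}.$$
On averaging over $\sigma$, a flipped variable contributes a factor $1-q'$, and any other variable contributes $1-q'+q'^2/2$. The claim follows. $\Diamond$

Write $y=1/2-x$. In the band, $(1-x)^k=2^{-k}(1+O(k|y|))$. By the first bound in (2), the expected number of solutions at distance $xn$ is at most
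$$2^ne^{-2y^2n}(1-2^{-k})^m\,e^{O(k|y|2^{-k})n}\le2^n(1-2^{-k})^m\,e^{O(k^24^{-k})n}.$$
Multiply by the bound of Claim 1 and divide by the bound of Lemma 6. The $\Pr_{\mathcal L}$-probability of a minimal solution in the band is then at most $ne\sqrt m\,e^{n\Sigma}$, where
$$\Sigma=\ln2+\alpha\ln(1-2^{-k})-q/2+O(k^44^{-k}).$$
Put $\eta=\alpha-\alpha_*\ge C_0k^42^{-k}$. Since $\ln(1-2^{-k})\le-2^{-k}-2^{-2k-1}$,
$$\Sigma\le(1/2-\eta)2^{-k}-q/2+O(k^44^{-k}).$$

If $\eta\le1$, then $\lambda=k\ln2+O(k2^{-k})$. Hence $q=2^{-k}+O(k4^{-k})$ and $\Sigma\le-\eta2^{-k}+O(k^44^{-k})$. If $\eta>1$, then $\Sigma\le-2^{-k-1}+O(k^44^{-k})$. For large $C_0$ and $\lambda_0$, both cases give $\Sigma\le-k^44^{-k}$.

Finally, $m<2^kn$. So for small $c$, condition (3) gives $ne^{-2\delta n}+ne\sqrt m\,e^{n\Sigma}\le e^{-L}$. $\Diamond$

### B.2 Proof of Lemma 6

Adding a clause that $\sigma$ satisfies can only enlarge the core and remove solutions. It therefore preserves being a leader, which proves monotonicity.

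Let $q=e^{-\lambda}\le2^{-k}(1+O(k2^{-k}))$, and note that $\lambda<k$. Let $\Pr'$ be the planted model in which the number of clauses is Poisson with mean $m-2n$. This number exceeds $m$ with probability at most $e^{-2n^2/m}\le e^{-2\cdot2^{-k}n}$. By monotonicity,
$$\Pr[\mathcal L]\ge\Pr{}'[\mathcal L]-e^{-2\cdot2^{-k}n}.$$
The subtracted term is negligible compared with the claimed bound, so it suffices to prove that bound for $\Pr'$.

Let $a=1-(1+\lambda)q$ and $b=(1/2+\lambda)q$, so that $a+b=1-q/2$. Choose $w$ to maximise $\binom nwa^{n-w}b^w$. Then $w=O(k2^{-k}n)$, and the maximum is at least $(1-q/2)^n/(n+1)$.

For a set $W$ of size $w$, with complement $F$, let $d_v$ count the clauses supported by $v$ whose other variables lie in $F$. Let $E_W$ be the event that

1. $d_v\ge2$ for every $v\in F$;
2. every $v\in W$ has either $d_v=1$, or $d_v=0$ and $\sigma_v=0$;
3. every clause with two or more variables in $W$ has a true literal on $F$.

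On $E_W$, the set $F$ is self-supporting and each variable of $W$ supports at most one clause. So the core is $F$, and the events $E_W$ are disjoint. Each $v\in W$ either has its value forced by $\sigma_F$ or has value $0$. So the pair is a leader.

The variables $d_v$, the assignment $\sigma$ and the third event are independent. Each $d_v$ is Poisson with mean
$$(\lambda-O(k2^{-k}))(1-O(kw/n))=\lambda-O(k^32^{-k}).$$
So the first condition holds at a given variable with probability $a-O(k^44^{-k})$. The second holds at a given variable with probability $b(1+O(k^32^{-k}))$. The number of clauses that violate the third is Poisson with mean at most
$$\frac mN\sum_{i\ge2}2^i\binom wi\binom{n-w}{k-i}\le\rho n\sum_{i\ge2}\frac{(2kw/n)^i}{i!}=O(k^44^{-k}n).$$
Hence $\Pr'[E_W]\ge a^{n-w}b^we^{-O(k^44^{-k})n}$. Summing over $W$ proves the lemma. $\Diamond$

## C Proofs

### C.1 Lemma 1

For each $v$ with $\sigma_v=1$, start from $\sigma$ with $v$ flipped. While some clause is false and fewer than $s$ variables have been flipped, take the first false clause. Branch on flipping one of its variables that is larger than $v$ and not yet flipped. There are at most $k^s$ branches, and any solution found precedes $\sigma$.

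Conversely, let $\tau\prec\sigma$ be a solution within distance $s$ that first differs from $\sigma$ at $v$. Every false clause contains a literal that is true under $\tau$. So some branch flips only variables on which $\tau$ and $\sigma$ differ, and that branch ends at a solution. $\Diamond$

### C.2 Lemma 2

By (2), an assignment at distance $d$ from $\sigma$ is a solution with probability at most $e^{-\rho d}$. Since $\rho^5e^{1-\rho}\le60$, in the direct case we have $ne^{1-\rho}\le60k^5\delta n\le C_1L$. Hence
$$\mathbb E\sum_{\tau\text{ a solution}}e^{\mathrm{dist}(\sigma,\tau)}\le(1+e^{1-\rho})^n\le e^{C_1L}.$$
Let $Z$ be the number of solutions. By Jensen's inequality, $\Pr[\mathcal C]=\mathbb E[1/Z]\ge e^{-C_1L}$.

A pair in $\mathcal T\setminus\mathcal C$ has a solution at distance more than $s$. By Markov's inequality this has probability at most $e^{C_1L-s}\le e^{-L}\Pr[\mathcal C]$. $\Diamond$

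### C.3 Lemma 3

The set $F$ is self-supporting exactly when each of its variables supports two core clauses. In that case the core is larger than $F$ exactly when, for some non-empty $U\subseteq W$, every variable of $U$ supports two clauses inside $F\cup U$. These clauses are residual, so the $W$-variables of each lie in one component. Thus, if such a $U$ exists, its intersection with some component also has the property. So the core equals $F$ exactly when condition 3 holds in every component.

Core and slack clauses are satisfied by $\sigma_F$. Hence the solutions that agree with $\sigma$ on $F$ form the product, over the components, of the solution sets of their residual clauses. A member of this product is lexicographically first exactly when each of its factors is, which is condition 2. Condition 1 holds by the definition of a component. $\Diamond$

### C.4 Lemma 4

The core is obtained from $V$ by repeatedly deleting a variable that supports at most one clause inside the current set. If $w>\delta n$, let $U$ consist of the first $u=\lceil\delta n\rceil$ deleted variables. Then at most $u$ clauses are supported by a variable of $U$ and have all their other variables outside $U$.

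For a fixed $U$, the number $X$ of such clauses in the planted model is binomial, with mean
$$u\lambda\binom{n-u}{k-1}\Big/\binom{n-1}{k-1}\ge u\lambda(1-k\delta)\ge u\lambda/2.$$
So $\Pr[X\le u]\le2^u\,\mathbb E2^{-X}\le2^ue^{-u\lambda/4}$. A union bound over $U$ gives
$$\Pr[w>\delta n]\le(2e\lambda^5e^{-\lambda/4})^u\le e^{-2\delta n}.$$

Flipping $\sigma_v$ together with the signs of all occurrences of $v$ preserves both the planted model and the core. Hence $\sigma$ is uniform given the core. A pair in which $\sigma$ vanishes on $W$ is a leader. So $\Pr[\mathcal L]\ge2^{-\delta n-1}\ge e^{-\delta n}$. Dividing the two bounds gives the second assertion. $\Diamond$

### C.5 Lemma 5

(a) Take a leader with the given $(F,\sigma_F)$ and the prescribed components. Set the variables of $\bigcup_iK_i$ to $0$, and replace their $\sum_ij_i$ residual clauses by arbitrary slack clauses. This switching can be done in $\prod_iS_f^{\,j_i}$ ways. The variables concerned become components with no clauses and value $0$. By Lemma 3, the result is a leader with the same $(F,\sigma_F)$.

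To reverse a switching, it suffices to specify the clause positions and the valid block of each $K_i$. So each leader is produced at most $\prod_i\binom m{j_i}a_f(\theta_i)$ times. Double counting gives (a).

(b) For $i\le\min\{t,k\}$ we have $\binom f{k-i}\le\binom{n-i}{k-i}\le(k/n)^i\binom nk$. Take $z=n/(2kt)$. By (4),
$$\frac{m\,g(z)}{S_f}\le2\rho n\sum_{i\ge1}\frac{(2kt/n)^iz^{i-1}}{i!}\le7\lambda t .$$
Since $[z^\ell]g^j\le z^{-\ell}g(z)^j$, it follows that
$$\sum_{j\le t+\ell}\omega(t,j,\ell)\le2^t\Big(\frac{2kt}n\Big)^\ell\sum_{j\le t+\ell}\frac{(7\lambda t)^j}{j!}\le2^t\Big(\frac{2kt}n\Big)^\ell(7\lambda)^{t+\ell}e^t.$$

There are $\binom{w-1}{t-1}$ sets $K$ of size $t$ that contain $v$. As $\ell\ge t-1$ and $t\le w\le\delta n$,
$$\binom{w-1}{t-1}\Big(\frac tn\Big)^\ell\le\frac{t^{t-1}}{(t-1)!}\,\delta^\ell\le e^t\delta^\ell.$$
So the sets of size $t$ contribute at most $(14e^2\lambda)^t(14k\lambda\delta)^\ell$. Now sum over $t\le\ell+1\le2\ell$. The total is at most $(O(k\lambda^3\delta))^\ell=(O(1/\lambda))^\ell$, which is at most $e^{-3\ell}$ by (1). $\Diamond$

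### C.6 Corollary 1

(a) By Lemma 5, the probability is at most $n\sum_{\ell>L}e^{-3\ell}\le e^{-L}$.

(b) The only types of excess zero are $(1,0,0)$ and $(1,1,0)$, and both have $p_f=1/2$. The other types contribute at most $\beta n\sum_{\ell\ge1}e^{-3\ell}\le\beta n$.

(c) Let $E$ be the total excess of the components that meet $R$. By (5), $|U(R)|\le|R|+E$. Write $e^E=\prod_K\big(1+(e^{\ell(K)}-1)\big)$, where $K$ ranges over these components and $\ell(K)$ is the excess of $K$. Expand the product and apply Lemma 5(a) to each term. Then Lemma 5(b) gives
$$\mathbb Ee^E\le\exp\Big(|R|\sum_{\ell\ge1}e^{\ell}e^{-3\ell}\Big)\le e^{|R|}.$$
Markov's inequality completes the proof. $\Diamond$

### C.7 Theorem 4

**Implementation.** A uniform block of a given type is sampled clause by clause. The first clause has $i$ literals on $K$ with probability proportional to $[z^{i-1}]g\cdot[z^{\ell-i+1}]g^{j-1}$, and is uniform given $i$. The later clauses are sampled in the same way, and the assignment is uniform. Validity is decided by inspecting all assignments and all subsets of $K$, which takes polynomial time since $t\le L+1$.

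There are $O(nL^3)$ probabilities to estimate. By Hoeffding's inequality, $O(L\beta^{-4})$ samples for each make all the estimates accurate with probability at least $1-\epsilon/n$. We use the same sample size throughout, so the tables (6) and (7) have polynomially many entries of polynomial bit length.

**Accuracy.** Assume that the estimates are accurate. If $\hat a_f(\theta)>0$, then $p_f(\theta)\ge\beta$ and $\hat a_f(\theta)/a_f(\theta)\in[1-\beta,1+\beta]$. If $\hat a_f(\theta)=0$, then $\ell>L$ or $p_f(\theta)\le3\beta$.

Give a leader the weight $0$ if $w>\delta n$. Otherwise give it the product of $\hat a_f(\theta)/a_f(\theta)$ over its components. By Lemma 3, $\hat Z$ is the total weight, and a draw returns each leader with probability proportional to its weight.

There are at most $n$ components, so every non-zero weight is $1+O(\beta n)=1+O(\epsilon/n)$. By Lemma 4 and Corollary 1(a) and (b), the fraction of leaders with weight zero is at most
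$$e^{-\delta n}+e^{-L}+3\beta n=O(\epsilon/n).$$
This gives both the estimate for $\hat Z$ and the bound on the distance.

**Worst-case time.** We allow $\lceil2L/\beta\rceil$ attempts per component in step 4. Some component exhausts them with probability at most $ne^{-2L}\le\epsilon/n$. Choices with rational probabilities are made from polynomially many fair bits, with total error at most $\epsilon/n$ per draw. On any failure, the draw returns a fixed pair. $\Diamond$
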